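\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\bb}{\overline\beta}
\newcommand{\eps}{\varepsilon}
\newcommand{\hH}{\widehat H}
\newcommand{\hU}{\widehat U}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\bw}{\mathbf w}

\title{\bf Perihelion librations by an energy estimate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Pinzari's theorem on perihelion librations in the averaged planar three--body problem with zero angular momentum. One differential inequality, for the rescaled energy of the inner ellipse, replaces the normal form of the original proof. The argument covers the whole libration region and any number of turns. It also corrects the statement in Jacobi coordinates, where the dipole term cancels and the quadrupole drives the librations.
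\end{abstract}

\tableofcontents

\section{Introduction}

Two light bodies (the asteroids) revolve about each other in the field of a heavy one (the planet), which stays outside their orbits. After averaging over the revolution of the pair, the unknowns are the distance of the planet and the shape and orientation of the asteroidal ellipse. With the planet held fixed, there are motions in which the perihelion swings back and forth. Twice per period the ellipse flattens to a segment and the sense of revolution changes. These are the \emph{perihelion librations} of \cite{P20}.

The main theorem of \cite{P} says that they survive, for a finite time, when the planet is released. Its proof uses adapted coordinates, a study of complex singularities and an iterative normal form for non--quasi--periodic systems. We know of no other proof: the survey \cite{DDP} outlines the same one, and \cite{CP} develops the normal form further. Here we work directly with the equations of motion.

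\medskip\noindent
We take the model from \cite{P}. The masses are $m_0$, $\mu m_0$, $\kappa m_0$, and $(\by,\bx)$, $(\by',\bx')$ are the rescaled impulses and positions of the asteroidal ellipse and of the planet. The assumptions are:
\begin{itemize}
\item[$A_1)$] the Hamiltonian is averaged over the mean anomaly $\ell$ of $\bx$;
\item[$A_2)$] the motion is planar;
\item[$A_3)$] the total angular momentum is zero.
\end{itemize}
By scaling, $m_0$, the Delaunay action $\Lambda$ and the semi--major axis may be set equal to $1$. Two canonical pairs remain. In $(R,r)$, $r=\|\bx'\|$ and $R$ is the radial impulse. In $(G,g)$, $G\in(-1,1)$ is the signed angular momentum of the ellipse and $g$ is the angle from $\bx'$ to its aphelion. The eccentricity is $e=\sqrt{1-G^2}$.

In Jacobi coordinates ($i=1$) and in $m_0$--centric coordinates ($i=2$), the secular Hamiltonian is $\overline H_i=-\frac12+\gamma\hH_i$, where
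\begin{equation}\label{H}
\begin{aligned}
\hH_1&=\frac{R^2}{2}+\frac{G^2}{2r^2}-\frac{\bb\,U_\beta+\beta\,U_{-\bb}}{\beta+\bb},\\
\hH_2&=\frac{R^2}{2}+\frac{G^2}{2r^2}-\frac{\bb\,U_{\beta+\bb}+\beta/r}{\beta+\bb},
\end{aligned}
\qquad
U_b=\frac1{2\pi}\int_0^{2\pi}\frac{d\ell}{\|\bx'-b\,\bx\|}.
\end{equation}
Here $\bb=\mu\beta$, and the other mass parameters are
\begin{equation}\label{masses}
\renewcommand{\arraystretch}{2.2}
\begin{array}{c|cccc}
 &\beta&\gamma&\beta_*&\beta^*\\ \hline
i=1&\dfrac{\kappa^2(1+\mu)^2}{\mu^2(1+\mu+\kappa)}&\dfrac{\kappa^3(1+\mu)^4}{\mu^3(1+\mu+\kappa)}&\dfrac{\beta\bb}{\beta+\bb}&\max\{\beta,\bb\}\\
i=2&\dfrac{\kappa^2(1+\mu)}{\mu^2(1+\kappa)}&\dfrac{\kappa^3(1+\mu)^3}{\mu^3(1+\kappa)}&\bb&\beta+\bb
\end{array}
\end{equation}
Collisions with the planet are excluded as long as $r>2\beta^*$.

The \emph{unperturbed} problem is the one with $\by'=0$ and $r$ fixed. We describe its librations about $(G,g)=(0,0)$ by two functions on the strip $|G|<1$, $|g|<\pi/2$.
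\begin{itemize}
\item[(i)] For $i=2$ and $\beta^*/r=\eps_0\in(0,\frac12)$, they are the level curves of
\[J_2=1-e\cos g-\eps_0G^2\]
with $0<J_2<1-\eps_0$. These are the curves drawn in \cite[Figure 1]{P}. We also allow the limiting value $\eps_0=0$.
\item[(ii)] For $i=1$, in the limit $\beta^*/r\to0$, they are the level curves of
\[J_1=G^2+\tfrac53\,e^2\sin^2g\]
with $0<J_1<1$. When $i=1$ we always put $\eps_0=0$.
\end{itemize}
Both descriptions are justified in Sections \ref{review} and \ref{setout}. We call $\mathcal L_i=\{J_i<1-\eps_0\}$ the libration region.

\begin{theorem}[Perihelion librations about $(0,0)$]\label{main}
Let $i$ and $\eps_0$ be as above. Fix a neighbourhood $\mathcal U_0$ of $(0,0)$, relatively compact in $\mathcal L_i$, and numbers $\eta>0$, $n\ge1$, $L>2$. There are six numbers $0<c<1$, $0<\beta_-<\beta_+$, $0<\alpha_-<\alpha_+$, $T>0$ with the following property. If $\beta_-<\beta_*\le\beta^*<\beta_+$, every orbit of $\hH_i$ with
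\[|R_0|\le \frac{L}{\sqrt{c\alpha_-}},\qquad c\alpha_-\le r_0\le\alpha_+,\qquad (G_0,g_0)\in\mathcal U_0\]
exists on $[0,T]$ and has $r(t)>2\beta^*$ there. Its projection $\Gamma_0(t)=(G(t),g(t))$ satisfies
\begin{equation}\label{close}
|J_i(\Gamma_0(t))-J_i(\Gamma_0(0))|\le\eta\,J_i(\Gamma_0(0)),\qquad 0\le t\le T.
\end{equation}
Unless $\Gamma_0(0)=(0,0)$, the polar angle of $\Gamma_0$ changes by more than $2\pi n$ between the times $0$ and $T$.

The same holds for $\overline H_i$, with another $T$. If $\eps_0=0$, one may take $1/c=\alpha_+/\alpha_-=\beta_+/\beta_-=L$, and the same six numbers for $i=1$ and $i=2$.
\end{theorem}

This is \cite[Theorem 1.1]{P}, with a larger set of initial impulses,\footnote{In the original units, the interval $[1/\sqrt{c\alpha_+},1/\sqrt{c\alpha_-}]$ prescribed there for $R_0$ is included as soon as $L\ge m_0^{-3/2}$. All numbered references to \cite{P} are to the arXiv version.} any number of turns, and two corrections.

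The first concerns the initial data. As printed, that theorem asks every orbit from $\mathcal U_0$ to turn about the origin while lying, from time $0$ on, in a given neighbourhood $\mathcal V_0$ of a given unperturbed curve. This is impossible at the equilibrium, and whenever $\mathcal U_0\not\subset\mathcal V_0$. Like the more precise \cite[Theorem 5.1]{P}, we compare each orbit with the curve through its own initial point. The formulation with $\mathcal V_0$ follows. Given the curve $\{J_i=j\}$, choose $\eta$ so small that $\{|J_i-j|\le2\eta\}\subset\mathcal V_0$ and $j+2\eta<1-\eps_0$, and take $\mathcal U_0=\{J_i\le j+\eta\}$. Then all orbits with $|J_i(\Gamma_0(0))-j|\le\eta$ make their turns inside $\mathcal V_0$.

The second concerns $\hH_1$. The first--order term on which \cite{P} relies cancels in this Hamiltonian, and its unperturbed curves are those of $J_1$. Section \ref{jacobi} shows that, for a distant planet, they cannot be replaced by the curves of \cite[Figure 1]{P}.\footnote{For a curve of that figure, our numbers for $i=2$ satisfy $\beta_+<2\beta_-$. With these numbers the printed assertion about $\hH_1$ holds as well, but vacuously, because $\beta^*\ge2\beta_*$ when $i=1$. Theorem \ref{main} gives the non--vacuous statement.}

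\medskip\noindent
The idea of the proof is as follows. The planet needs a time of order $r^{3/2}$ to move appreciably. We write the part of $\hH_i$ that moves the ellipse as $\omega(r)K$, with $K$ of order one. The function $K$ changes only through its dependence on $r$, so it is almost conserved. Its level curves are star--shaped, so they are traversed at an angular speed of order $\omega$. It remains to choose the masses so that $\omega r^{3/2}$ is large.

The ingredients are not new. Differentiating a normalised energy is the classical Sonin--P\'olya device for oscillators with variable coefficients \cite[\S7.31]{Sz}. Proposition \ref{euler} is due to Pinzari \cite{P19,P}, and we prove it for completeness. Up to normalisation, $J_1$ is the Lidov--Kozai integral of a polar orbit \cite{Li,Ko}; for equal asteroid masses the quadrupole term also appears in \cite{DDP}.

Section \ref{review} treats the averaged potential, Section \ref{setout} introduces $K$, and Section \ref{proof} proves Theorem \ref{main} through a quantitative version. Section \ref{compl}, which the proof does not use, compares the estimates with those of \cite{P}.

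\section{Review of the averaged potential}\label{review}

\subsection{Coordinates}

Put $X=e\cos g$, $Y=e\sin g$ and $z=(G,Y)$. The map $(G,g)\mapsto z$ is a diffeomorphism of the strip onto the open unit disc $\mathbb B$, and $X=\sqrt{1-|z|^2}$. From now on $\nabla$ is the gradient in $z$. Since $\partial Y/\partial g=X$, Hamilton's equations become
\begin{equation}\label{eqs}
\dot r=R,\qquad \dot R=-\partial_r\hH_i,\qquad \dot G=-X\,\partial_Y\hH_i,\qquad \dot Y=X\,\partial_G\hH_i .
\end{equation}
The polar angle $\psi$ of $z\neq0$ therefore obeys
\begin{equation}\label{angle}
\dot\psi=\frac{G\dot Y-Y\dot G}{|z|^2}=X\,\frac{z\cdot\nabla\hH_i}{|z|^2}.
\end{equation}
The points $(G,Y)$ and $(G,g)$ lie in the same quadrant, so their polar angles differ by less than $\pi/2$. It is thus enough to count the turns of $z$.

In these coordinates $J_1=G^2+\frac53Y^2$ and $J_2=1-X-\eps_0G^2$, so
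\begin{equation}\label{star}
z\cdot\nabla J_1\ge2|z|^2,\qquad z\cdot\nabla J_2=\frac{|z|^2}{X}-2\eps_0G^2\ge(1-2\eps_0)|z|^2 .
\end{equation}
Along each ray, $J_i$ increases from $0$ to a boundary value at least $1-\eps_0$. Hence, for $0<h<1-\eps_0$, the set $D_h=\{J_i\le h\}$ is a compact star--shaped disc in $\mathbb B$. On it, $J_i$ lies between two positive multiples of $|z|^2$.

\subsection{The Euler integral}

Let $\langle\cdot\rangle$ be the mean over the eccentric anomaly $\xi\in[0,2\pi]$, and set
\[\varrho=1-e\cos\xi,\qquad p=(\cos\xi-e)\cos g-G\sin\xi\sin g,\qquad s=1-\cos\xi .\]
Since $\|\bx\|=\varrho$, $\bx\cdot\bx'=-rp$ and $d\ell=\varrho\,d\xi$, we have $U_b=r^{-1}\hU_{b/r}$, where
\[\hU_\eps=\Big\langle\frac{\varrho}{\sqrt{1+2\eps p+\eps^2\varrho^2}}\Big\rangle .
\qquad\text{We also put}\qquad
F_\eps(u)=\Big\langle\frac{s}{\sqrt{1-2\eps us+\eps^2s^2}}\Big\rangle .\]

\begin{proposition}\label{euler}
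For $|\eps|<\frac12$ one has $\hU_\eps=F_\eps(E)$, where $E=X+\eps G^2$.
\end{proposition}

\begin{proof}
We have $|p|\le\varrho\le2$ and $|E|\le e+\frac12(1-e^2)\le1$. So both radicands are at least $(1-2|\eps|)^2$, and both sides are real--analytic in $(\eps,G,g)$. They coincide on $G=0$, and the Hamiltonian flow of $E$ crosses this line transversally where $\sin g\ne0$. It therefore suffices to show that $\{E,\hU_\eps\}=0$. By analyticity we may assume $\eps>0$ and $G>0$.

Fix $\bx'$ with $\|\bx'\|=1/\eps$, and let $\bw=\bx-\bx'$. With $\times$ the scalar cross product of the plane, consider
\[\mathcal E=(\bx\times\by)(\bw\times\by)+\frac{\bx'\cdot\bx}{\|\bx\|}=G^2-\bx'\cdot\mathbf e ,\]
where $\mathbf e$ is the eccentricity vector. In the Delaunay variables $(\Lambda,G,\ell,g)$, this function is independent of $\ell$ and equals $E/\eps$ at $\Lambda=1$. Along a Keplerian motion $\dot\bw=\by$, so
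\[\Big\{\mathcal E,\frac1{\|\bw\|}\Big\}=-\frac{\bw\cdot\partial_\by\mathcal E}{\|\bw\|^3}
=\frac{(\bx'\times\bw)(\by\times\bw)}{\|\bw\|^3}=\frac{d}{dt}\,\frac{\bx'\cdot\bw}{\|\bw\|}.\]
Now average over $\ell$. The right side gives $0$, and the left side gives $\{E/\eps,\eps\hU_\eps\}$.
\end{proof}

We need two consequences. First,
\begin{equation}\label{mono}
\eps^{-1}F_\eps'(u)=\big\langle s^2(1-2\eps us+\eps^2s^2)^{-3/2}\big\rangle>0\qquad(|u|\le1).
\end{equation}
Second, the means of $s,s^2,s^3$ are $1,\frac32,\frac52$, so $F_\eps(u)=1+\frac32\eps u+\frac54\eps^2(3u^2-1)+O(\eps^3)$. Substituting $u=X+\eps G^2$ and $X^2=1-G^2-Y^2$ gives
\begin{equation}\label{taylor}
\hU_\eps=1+\tfrac32\eps X+\eps^2\big(\tfrac52-\tfrac94J_1\big)+O(\eps^3).
\end{equation}

\section{Set out}\label{setout}

Define
\[S_2(z,\eps)=\frac{\hU_\eps(0)-\hU_\eps(z)}{\eps},\qquad S_1(z,\eps)=\frac{S_2(z,\eps)-S_2(z,0)}{\eps}.\]
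These functions are analytic on $\mathbb B\times(-\frac12,\frac12)$, even in $z$, and zero at $z=0$. By definition,
\[U_b|_{z=0}-U_b=\frac{b}{r^2}S_2\Big(z,\frac br\Big)=\frac b{r^2}S_2(z,0)+\frac{b^2}{r^3}S_1\Big(z,\frac br\Big).\]
Insert the first expression in $\hH_2$ and the second in $\hH_1$. In $\hH_1$ the two terms containing $S_2(z,0)$ cancel. We obtain, for a suitable function $V$,
\begin{equation}\label{split}
\hH_i=\frac{R^2}2+V(r)+\omega(r)K(z,r),
\end{equation}
where
\begin{align*}
i=1:&\quad \omega=\frac{\beta\bb}{r^3},\quad \nu=\frac r{\beta\bb},\quad K=\frac{\beta S_1(z,\beta/r)+\bb S_1(z,-\bb/r)}{\beta+\bb}+\frac\nu2G^2;\\
i=2:&\quad \omega=\frac{\bb}{r^2},\quad\ \ \nu=\frac1{\bb},\quad\ \ K=S_2(z,\beta^*/r)+\frac\nu2G^2 .
\end{align*}
The unperturbed problem is obtained by fixing $r$ and dropping $\frac\nu2G^2$.

We write $J=J_i$ and compare $K$ with $K^0=S_i(\cdot,\eps_0)$. We claim that
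\begin{equation}\label{Phi}
K^0=\Phi(J),\qquad\text{with $\Phi$ smooth on $[0,1]$, $\Phi(0)=0$ and $\Phi'>0$.}
\end{equation}
For $\eps_0=0$, formula \eqref{taylor} gives $K^0=\frac94J_1$ or $K^0=\frac32J_2$. For $\eps_0>0$, Proposition \ref{euler} gives $\Phi(j)=(F_{\eps_0}(1)-F_{\eps_0}(1-j))/\eps_0$, and \eqref{mono} applies.

\begin{lemma}\label{bounds}
Fix $0<h'<1-\eps_0$ and $\eps_0<\overline\eps<\frac12$. There is a constant $C$, independent of the masses, such that for $z\in D_{h'}$ and $\eps:=\beta^*/r\le\overline\eps$,
\begin{gather}
|z|^2/C\le K^0\le C|z|^2,\qquad z\cdot\nabla K^0\ge|z|^2/C,\label{b0}\\
|K-K^0|+|z|\,|\nabla(K-K^0)|\le C\big(|\eps-\eps_0|+\nu\big)|z|^2,\label{b1}\\
|r\,\partial_rK|\le C(\eps+\nu)|z|^2 .\label{b2}
\end{gather}
\end{lemma}

\begin{proof}
The bounds \eqref{b0} follow from \eqref{star} and \eqref{Phi}. The function $\partial_\eps S_i$ is smooth, even in $z$ and zero at $z=0$. So it is $O(|z|^2)$, with gradient $O(|z|)$, on the compact set $D_{h'}\times[-\overline\eps,\overline\eps]$. For $i=2$, \eqref{b1} and \eqref{b2} now follow from the mean value theorem and the chain rule. For $i=1$ the same argument applies to each term of the convex combination in $K$, since $\beta/r,\ \bb/r\le\eps$, $\eps_0=0$ and $r\partial_r\nu=\nu$.
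\end{proof}

\section{Proof of Theorem \ref{main}}\label{proof}

We state a quantitative version, deduce Theorem \ref{main} from it, and then prove it.

\begin{theorem}\label{main1}
Fix $i$, $\eps_0$, $0<h<1-\eps_0$ and $A>0$. There is a constant $C_*>1$, depending only on these data, with the following property. Suppose that
\[z_0\in D_h,\qquad r_0\ge1,\qquad |R_0|\le\frac A{\sqrt{r_0}},\qquad 0<\theta\le\frac1{C_*},\]
and that
\[\sigma:=\Big|\frac{\beta^*}{r_0}-\eps_0\Big|+\theta\eps_0+\nu(r_0)\le\frac1{C_*}.\]
Then the orbit of $\hH_i$ with initial datum $(R_0,r_0,z_0)$ exists for $0\le t\le\theta r_0^{3/2}$, and on this interval
\[r>2\beta^*,\qquad |J(z(t))-J(z_0)|\le C_*\sigma J(z_0),\qquad \dot\psi\ge\frac{\omega(r_0)}{C_*}\quad\text{if }z_0\ne0 .\]
\end{theorem}

\begin{proof}[Proof of Theorem \ref{main}]
Choose $h$ with $\mathcal U_0\subset D_h$, and take $A=L^2$. Let $\alpha$ be large, and put $\alpha_-=\alpha$, $T=\theta(c\alpha)^{3/2}$ and
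\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|ccccc}
 &\theta&c&\alpha_+&\beta_-&\beta_+\\ \hline
\eps_0=0&1/C_*&1/L&L\alpha&\alpha^{7/8}&L\beta_-\\
\eps_0>0&\alpha^{-1/4}&1-\theta&(1+\theta)\alpha&\eps_0\alpha&(1+\theta)\beta_-
\end{array}
\]
In the first row we use the larger of the constants $C_*$ for $i=1,2$. All admissible data satisfy $|R_0|\sqrt{r_0}\le A$ and $T\le\theta r_0^{3/2}$. Recall that $\beta\bb\ge\beta_*^2$ for $i=1$, and $\bb=\beta_*$ for $i=2$. In every case we find
\[\sigma\le C\alpha^{-1/8},\qquad \omega(r_0)\,T\ge\alpha^{1/4}/C,\]
with $C$ independent of $\alpha$. For large $\alpha$, Theorem \ref{main1} applies and $C_*\sigma\le\eta$, which gives \eqref{close}. Moreover $\psi(T)-\psi(0)>2\pi n+\pi$, which gives the assertion on the polar angle of $\Gamma_0$.

The flow of $\overline H_i$ at time $t$ is that of $\hH_i$ at time $\gamma t$. Write $\asymp$ for equality up to factors bounded above and below independently of $\alpha$. For admissible masses, $\mu\asymp1$ if $i=1$, and $1+1/\mu=\beta^*/\beta_*\asymp1$ if $i=2$. In both cases \eqref{masses} gives $\beta_-\asymp\bb\asymp\kappa^2/(1+\kappa)$ and $\gamma\asymp\kappa\bb$. Hence $\beta_-^2/C\le\gamma\le C\beta_-^2$. The time $T/(C\beta_-^2)$ for $\overline H_i$ thus corresponds to a time in $[T/C^2,T]$ for $\hH_i$. This is still enough for $n$ turns when $\alpha$ is large.
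\end{proof}

\begin{remark}
For $\eps_0>0$ the argument uses only $\beta_-<\beta^*<\beta_+$ and $\beta_*\ge\beta^*/L$. So it also covers asteroids of equal mass.
\end{remark}

\begin{proof}[Proof of Theorem \ref{main1}]
Fix $h<h'<1-\eps_0$ and $\eps_0<\overline\eps<\frac12$. The constants $C$ below depend only on the fixed data, and $C_*$ is chosen large compared with them. We follow the orbit for $t\le\theta r_0^{3/2}$, as long as
\begin{equation}\label{box}
r_0/2\le r\le2r_0,\qquad \eps=\beta^*/r\le\overline\eps,\qquad J(z)\le h' .
\end{equation}
We shall see that these inequalities remain strict and that $R$ remains bounded. The orbit then exists, and satisfies \eqref{box}, on the whole interval.

\smallskip\noindent
\emph{Step 1: the planet.} Since $\|\bx\|\le2$, we have $|\partial_rU_b|\le(r-2|b|)^{-2}$. By \eqref{H},
\[|\dot R|\le r^{-3}+(r-2\beta^*)^{-2}\le Cr_0^{-2}.\]
Integrating twice,
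\begin{equation}\label{radial}
|R|\le Cr_0^{-1/2},\qquad |r-r_0|\le C\theta r_0 .
\end{equation}
It follows that $|\eps-\beta^*/r_0|\le C\theta(\eps_0+\sigma)\le C\sigma$. Also $\nu\le2\nu(r_0)$. Hence
\begin{equation}\label{small}
|\eps-\eps_0|+\nu\le C\sigma,\qquad \theta(\eps+\nu)\le C\sigma .
\end{equation}
So the inequalities on $r$ and $\eps$ in \eqref{box} are strict.

\smallskip\noindent
\emph{Step 2: the energy.} By \eqref{b0}, \eqref{b1} and \eqref{small},
\begin{equation}\label{comp}
|K-K^0|\le C\sigma K^0,\qquad\text{and therefore}\qquad K\ge|z|^2/C .
\end{equation}
By \eqref{eqs} and \eqref{split}, $\dot z$ is orthogonal to $\nabla K$. Using \eqref{b2}, \eqref{radial} and \eqref{small}, we get
\[\Big|\frac{dK}{dt}\Big|=|R\,\partial_rK|\le\frac{C(\eps+\nu)}{r_0^{3/2}}\,K\le\frac{C\sigma}{\theta r_0^{3/2}}\,K .\]
Thus $K$ changes by a factor between $\exp(-C\sigma)$ and $\exp(C\sigma)$. By \eqref{comp} the same is true of $K^0$, with another $C$. Then \eqref{Phi} gives
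\[|J(z(t))-J(z_0)|\le C\sigma J(z_0).\]
In particular $J(z(t))<h'$, and $z(t)\ne0$ if $z_0\ne0$.

\smallskip\noindent
\emph{Step 3: the angle.} By \eqref{b0}, \eqref{b1} and \eqref{small}, we have $z\cdot\nabla K\ge|z|^2/C$. Moreover $X\ge1/C$ on $D_{h'}$, and $\omega(r)\ge\omega(r_0)/8$. So \eqref{angle} yields
\[\dot\psi=\omega(r)\,X\,\frac{z\cdot\nabla K}{|z|^2}\ge\frac{\omega(r_0)}C .\qedhere\]
\end{proof}

\section{Complements}\label{compl}

In \cite{P} the main theorem is deduced from \cite[Theorem 5.1]{P}, in the range of parameters listed in \cite[Remark 5.1]{P}. There $r\asymp\alpha:=\alpha_-$, $R_0=O(\alpha^{-1/2})$, and the time is $O(\alpha^{3/2})$. Let $s_0$ be the large width of the complex strip used there, and $N_0$ the number of normalising steps. The conditions imposed there imply
\begin{equation}\label{range}
\exp(2s_0)\le C\sqrt\alpha,\qquad \sqrt\alpha\le\beta_*\le\beta^*\le s_0\sqrt\alpha,\qquad N_0\le s_0 .
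\end{equation}

\subsection{The exponential bound}

We do not reprove the normal form theorem of \cite{P}. In the range \eqref{range}, however, the drift estimate it is used for holds for $\hH_2$ in the original variables. Take $i=2$ and $\eps_0=0$. Then
\[\sigma=\frac{\beta^*}{r_0}+\frac1{\beta_*}\le Cs_0\exp(-2s_0)\le C\,\frac{2^{-N_0}}{s_0}.\]
The action $\mathcal G$ of \cite{P} is our $X=1-J_2$, which commutes with $K^0$. By \eqref{eqs} and \eqref{b1}, on the interval of Theorem \ref{main1},
\[|\dot X|\le C\sigma\,\omega(r_0)\le C\,\frac{2^{-N_0}}{s_0}\,\frac{\beta_*}{\alpha^2}.\]
This is the rate given in \cite[Theorem 5.1]{P} for the normalised action.

\subsection{The Jacobi Hamiltonian}\label{jacobi}

Let $i=1$. As long as $z\in D_h$ and $\beta^*/r\le\overline\eps$, formula \eqref{angle} and Lemma \ref{bounds} give
\begin{equation}\label{upper}
|\dot\psi|\le C\omega(1+\nu)=C\Big(\frac{\beta\bb}{r^3}+\frac1{r^2}\Big).
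\end{equation}
In the range \eqref{range}, the angle therefore changes by $O(s_0^2\alpha^{-1/2})=o(1)$, and no libration is completed. The step that fails in the proof of \cite[Theorem 5.1]{P} is the lower bound of order $\beta_*/\alpha^2$ for the frequency. It comes from the dipole term, which cancels in \eqref{split}.

Larger masses produce librations, but along other curves than those of \cite[Figure 1]{P}. Let $\mathcal C\subset\mathcal L_1$ be a curve of that figure, with ratio $\eps'$. Its equation has the form
\[1-G^2-Y^2=(1-j-\eps'G^2)^2 .\]
If $J_1$ were constant on $\mathcal C$, the left side would equal $\mathrm{const}-\frac25G^2$, which is not the square of a polynomial in $G^2$. So $J_1$ is not constant on $\mathcal C$.

Now let $r_0$ be large, $\beta^*/r_0$ small and $|R_0|\le A/\sqrt{r_0}$. Suppose that an orbit completes a turn in a thin neighbourhood of $\mathcal C$ within the time $r_0^{3/2}/C_*$. The bounds \eqref{radial} hold, since their proof does not involve $\nu$. Then \eqref{upper} forces $\beta\bb\ge r_0^{3/2}/C$, that is, $\nu(r_0)\le Cr_0^{-1/2}$. So $\sigma$ is small, and Theorem \ref{main1} makes $J_1$ almost constant along the orbit. This is a contradiction, because the orbit passes near every point of $\mathcal C$.

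\subsection{Librations about $(0,\pi)$}

The shift $g\to g+\pi$ changes $U_b$ into $U_{-b}$. In $\hH_1$ it exchanges $\beta$ and $\bb$, so Theorem \ref{main} holds unchanged about $(0,\pi)$. In $\hH_2$ it replaces $K$ by $-S_2(z,-\beta^*/r)+\frac\nu2G^2$. The proof then applies to $-K$, with $J_2=1-X+\eps_0G^2$, in the region $J_2<1$. The sense of rotation is reversed.

\end{document}
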